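\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hess}{Hess}

\title{A fewnomial bound for hypersurfaces\\ in all orthants at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider polynomials with $d+k+1$ given real exponent vectors spanning an affine space of dimension $d$. Bihan, Humbert and Tavenas gave the bound $8(d+1)^{k-1}2^{\binom{k-1}{2}}$ for the number of connected components of one smooth hypersurface of the positive orthant defined by such a polynomial. We show that the same number bounds the sum of the reduced Betti numbers in all degrees, added over all $2^{d+k}$ sign distributions, even when the coefficients are chosen separately for each distribution. For this sum the order $d^{k-1}$ is optimal. Singular hypersurfaces are covered by using cohomology with compact supports. For fixed $k$, and under parity conditions on the exponents, it follows that a smooth hypersurface has total Betti number $2^n+O(n^{k-1})$ in the real torus, and polynomially many components in $\R^n$. We also lower the bound for the number of components in a single orthant.
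\end{abstract}

\tableofcontents

\section{Introduction}

A real polynomial in one variable has fewer positive roots than monomials. Khovanski\u{\i} \cite{Kh} discovered that in several variables the number of monomials still controls the topology of the positive zero set, whatever the degree.

Let $f=\sum_{a\in\A}c_ax^a$, where the $c_a$ are non-zero real numbers and $\A\subset\R^n$ is finite. Let $d$ be the dimension of the affine span of $\A$ and write $|\A|=d+k+1$. The integer $k$ is the \emph{codimension} of $\A$. We write $V_{>0}(f)$ for the zero set of $f$ in $\R_{>0}^n$, and call it smooth if $0$ is a regular value of $f$ there. Khovanski\u{\i}'s bound for the number $b_0(V_{>0}(f))$ of connected components was lowered in \cite{LRW,Pe,BRS}. Bihan and Sottile \cite{BS09} then bounded the sum of the Betti numbers of a smooth $V_{>0}(f)$ by
\[
(e^2+3)\,2^{\binom k2}d^k\,2^{d-3}.
\]

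Following an approach of Forsg{\aa}rd, Nisse and Rojas \cite{FNR}, Bihan, Humbert and Tavenas gave bounds for $b_0$ which are polynomial in $d$. Put
\begin{align*}
M(d,k)&=8(d+1)^{k-1}2^{\binom{k-1}{2}},\\
\Gamma_s(q,m)&=\sum_{r=0}^m\frac{s^r}{r+1}\binom{q+m+1}{r}2^{\binom{m-r}{2}}q^{m-r}\qquad(s=1,2).
\end{align*}
In this notation, \cite[Theorem 6.1]{BHT} states that a smooth $V_{>0}(f)$ satisfies
\begin{equation}\label{eq:BHT}
b_0(V_{>0}(f))\le 1+k+\frac{e^2+3}{8}\,\Gamma_1(d+1,k-1),
\end{equation}
and, in a simpler form, $b_0(V_{>0}(f))\le M(d,k)$. For $k=2$, Deng, Rojas and Russell \cite{DRR} have since obtained the optimal bound $3$.

All these results concern one orthant, and applying them orthant by orthant multiplies them by $2^n$. For square systems, Bates, Bihan and Sottile \cite{BBS} showed that this factor can be replaced by a constant, because all chambers of the Gale dual arrangement can be counted together. The other chambers also play a role in Bihan's recent rule of signs for systems \cite{Bi}. We carry this idea over to the topology of hypersurfaces.

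One step of \cite{BHT} cannot be used for this. Proposition 2.12 of that paper asserts that $b_0$ changes by at most one when the coefficients cross the discriminant of a face of the Newton polytope. For a proper face the change can be arbitrarily large (Example \ref{ex:jump}). Our argument avoids the faces altogether.

\subsubsection*{Our results}

All homology and cohomology has coefficients in $\Z/2$. We write $b_*(X)$ for the sum of the Betti numbers of $X$, and $b^c_*(X)$ for the total dimension of its cohomology with compact supports. A set $V=V_{>0}(f)$ always satisfies $b_0(V)\le b_*^c(V)$, and $b_*^c(V)=b_*(V)$ if it is smooth. A \emph{sign distribution} on $\A$ is a map $\A\to\{\pm1\}$ taken up to a global sign. There are $2^{d+k}$ of them.

\begin{theo*}[Theorem \ref{thm:main}]
Let $\A$ have dimension $d\ge2$ and codimension $k\ge1$. For each sign distribution $\varepsilon$, choose any polynomial $f_\varepsilon$ with support $\A$ and signs $\varepsilon$. Then
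\begin{equation}\label{eq:main}
\sum_\varepsilon\bigl|\,b^c_*(V_{>0}(f_\varepsilon))-1\,\bigr|\le 8(d+1)^{k-1}2^{\binom{k-1}{2}}.
\end{equation}
\end{theo*}

The constant distribution contributes $1$ to the sum. Keeping only one other term therefore gives $b_0(V_{>0}(f))\le M(d,k)$, now with no smoothness assumption. Keeping the $2^n$ terms that come from the orthants of a single polynomial gives the following.

\begin{theo*}[Corollaries \ref{cor:torus} and \ref{cor:affine}]
Let $n\ge2$, $k\ge1$, and let $f$ have $n+k+1$ monomials with exponents in $\Z^n$.
\begin{enumerate}
\item If the differences of the exponents generate a subgroup of odd index, then the zero set $V^*$ of $f$ in $(\R\setminus\{0\})^n$ satisfies
\[
2^n-M(n,k)\le b_0(V^*)\le b_*^c(V^*)\le 2^n+M(n,k).
\]
\item If $f\in\R[x_1,\dots,x_n]$ has among its monomials $1$ and an odd power of each variable, and its zero set in $\R^n$ is smooth, then this set has at most $M(n,k)+2^kn+1$ connected components.
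\end{enumerate}
\end{theo*}

For Betti numbers the exponent $k-1$ cannot be lowered.

\begin{theo*}[Propositions \ref{prop:lower1} and \ref{prop:lower2}]
For every $\A$ in general position, the left side of \eqref{eq:main} can exceed $\binom{d+k}{k-1}$. For all $n\ge2$ and $k\ge1$, there is a smooth $V^*$ as above with
\[
b_*(V^*)\ge 2^n+2^{-k}\left(\binom{\lceil n/2\rceil+k}{k-1}-1\right).
\]
\end{theo*}

Thus, for fixed $k\ge2$, the largest total Betti number of a smooth $V^*$ is $2^n+\Theta(n^{k-1})$. Our last result concerns one orthant.

\begin{theo*}[Theorem \ref{thm:one}]
If $d\ge2$, $k\ge1$ and $V_{>0}(f)$ is smooth, then
\[
b_0(V_{>0}(f))\le 3+\tfrac65\,\Gamma_1(d,k-1).
\]
If $d\ge k+2$, the bound can be replaced by $2+\frac35\,\Gamma_1(d,k-1)$.
\end{theo*}

Since $(e^2+3)/8>1.29$, this is smaller than \eqref{eq:BHT} for all $d,k\ge2$. For $d\ge k+2$ the main term is more than halved.

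Two questions remain open here. We do not remove the factor $2^{\binom{k-1}{2}}$, whose analogue is also present in the bounds for square systems \cite{BS07,WW}. Nor do we decide whether, for $k\ge3$, the exponent of $d$ can be lowered when only the components in one orthant are counted.

\subsubsection*{Warm-up: simplices and circuits}

We work with the set $U(f)=\{x\in\R^n_{>0}\mid f(x)<0\}$. If $k=0$, then $f$ is affine in suitable monomial coordinates, up to a monomial factor. So $U(f)$ is contractible unless all coefficients are positive, in which case it is empty.

Now let $\A=\{0,a_1,\dots,a_{d+1}\}\subset\R^d$ be a circuit. Writing $f=c_0+P$, we see that $U(f)$ is a sublevel set of $P$. At a critical point of $P$, the terms $c_ix^{a_i}$ are proportional to the unique linear relation among the $a_i$. Hence only two of the $2^{d+1}$ choices of signs for $P$ allow a critical point, and each allows only one. By Morse theory, only two choices of signs for $f$, besides the positive one, can give $U(f)$ a homology different from that of a point.

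The general proof has the same shape. We compare $U(f)$ either with the whole orthant or with the negative set of a polynomial with one monomial less, and we count critical points for all signs together. For a special support there can also be critical points at infinity. We remove them by moving one exponent slightly, inwards if its coefficient is negative and outwards if it is positive. By convexity this can be done without losing any homology of $U(f)$.

\subsubsection*{Outline of the paper}

Section \ref{sec:prelim} contains the Morse theory and the displacement of an exponent. Critical points are counted in Section \ref{sec:crit}. The upper bounds are proved in Section \ref{sec:upper}, and the lower bounds in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Negative sets and hypersurfaces}

After a monomial change of coordinates and a division by a monomial, $f$ depends on $d$ variables only. The other variables contribute a factor $\R^{n-d}$, which changes none of the numbers $b_0,b_*,b_*^c$. So we assume $n=d$, and we identify $\R^d_{>0}$ with $\R^d$ by $u=\log x$. Gradients and Hessians are taken with respect to $u$.

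For an open set $U\subset\R^d$ put
\[
\beta(U)=\dim H_*(\R^d,U)=|b_*(U)-1|.
\]
In particular $\beta(\emptyset)=1$. For $W\subset\A$, let $\beta(\A,W)$ be the supremum of $\beta(U(f))$ over all $f$ with support $\A$ whose negative coefficients are those indexed by $W$. The quantity that we shall bound is
\[
\B(\A)=\sum_{W\subset\A}\beta(\A,W).
\]
As seen in the warm-up, $\B(\A)=1$ when $k=0$.

\begin{lem}\label{lem:duality}
Let $V=V_{>0}(f)$. Then
\[
b_0(V)\le b_*^c(V)=b_*(U(f))+b_*(U(-f))-1.
\]
If $V$ is smooth, then $b_*(V)=b^c_*(V)$ and $b_0(V)=b_0(U(f))+b_0(U(-f))-1$.
\end{lem}

\begin{proof}
Alexander duality gives $H^j_c(V)\cong H_{d-j}(\R^d,\R^d\setminus V)$, and $\R^d\setminus V=U(f)\sqcup U(-f)$ is not empty. This gives the formula for $b^c_*(V)$. If $V$ is smooth, Poincar\'e duality gives $H_j(V)\cong H_c^{d-1-j}(V)$, and the last two statements follow.

In general each component $Z$ of $V$ is open in $V$ and is a real analytic set. By a theorem of Borel and Haefliger \cite{BH}, it has a non-zero fundamental class modulo $2$ in Borel--Moore homology. So $H^*_c(Z)\ne0$, and $b_0(V)\le b^c_*(V)$.
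\end{proof}

\begin{lem}\label{lem:compact}
Let $U\subset\R^d$ be open and let $r\le\beta(U)$ be an integer. There is a compact set $K\subset U$ such that $\beta(U')\ge r$ for every open set $U'$ with $K\subset U'\subset U$.
\end{lem}

\begin{proof}
If $U$ is empty, so is $U'$. Otherwise let $K$ contain $r+1$ cycles that are independent in $H_*(U)$. They are also independent in $H_*(U')$.
\end{proof}

\begin{rem}\label{rem:pyramid}
Suppose that $\A\setminus\{a\}$ has dimension $d-1$, so that $\A$ is a pyramid with apex $a$. In suitable coordinates $f=g(x_1,\dots,x_{d-1})+c_ax_d$. If $c_a<0$, then $U(f)$ is contractible. If $c_a>0$, then $U(f)$ is homotopy equivalent to $U(g)$. As in \cite{BHT}, one may therefore remove apices before applying the bounds of Theorems \ref{thm:main} and \ref{thm:one}, as long as the dimension stays at least $2$.
\end{rem}

\subsection{Morse theory without critical points at infinity}

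The following example shows what can happen at infinity.

\begin{ex}\label{ex:jump}
Let $g(y)=\prod_{j=1}^{2r}(y-j)$, $p_t(x)=1-tx+x^2$ and $f_t=p_t(x)+zg(y)$, for $1\le t\le3$. The Newton polytope is a tetrahedron. Since $g$ has simple roots, the only truncation of $f_t$ to a face that ever has a singular positive zero is $p_t$. This happens at $t=2$, where the discriminant of that edge is crossed transversally.

For $t<2$, the set $V_{>0}(f_t)$ is the graph of $-p_t/g$ over $\{g<0\}$, and it has $r$ components. For $t>2$, it consists of the graphs over the rectangles where $p_tg<0$ and of the vertical half-lines over the points where $p_t=g=0$. These half-lines join the graphs over diagonally adjacent rectangles, so $V_{>0}(f_t)$ is connected. Thus $b_0$ changes by $r-1$.
\end{ex}

\begin{de}
Vectors $\alpha_1,\dots,\alpha_N\in\R^d$ are \emph{admissible} if they affinely span $\R^d$ and no affine hyperplane spanned by some of them contains $0$. A polynomial $P=\sum_ic_ix^{\alpha_i}$ with non-zero coefficients is \emph{admissible} if
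\begin{enumerate}
\item its exponents are admissible,
\item its critical points are non-degenerate, and
\item $0$ is a regular value of $P_J=\sum_{i\in J}c_ix^{\alpha_i}$ for every non-empty $J$.
\end{enumerate}
\end{de}

For admissible exponents, the maps $(c,u)\mapsto\nabla P(u)$ and $(c,u)\mapsto P_J(u)$ are submersions. By Sard's theorem, $P$ is then admissible for almost all $c$.

\begin{lem}\label{lem:PS}
Let $P$ be admissible and put $S=\sum_i|c_i|x^{\alpha_i}$. There is $\gamma>0$ such that $\|\nabla P\|\ge\gamma S$ outside a compact subset of $\R^d$.
\end{lem}

\begin{proof}
Otherwise there are points $u_\nu\to\infty$ with $\nabla P(u_\nu)/S(u_\nu)\to0$. Passing to a subsequence, we may assume that $c_ie^{\langle\alpha_i,u_\nu\rangle}/S(u_\nu)$ has a limit $z_i$ for each $i$. Then $\sum|z_i|=1$ and $\sum z_i\alpha_i=0$.

Let $J=\{i\mid z_i\neq0\}$, and consider the linear map
\[
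(u,s)\longmapsto(\langle\alpha_i,u\rangle+s)_{i\in J}.
\]
It sends the unbounded sequence $(u_\nu,-\log S(u_\nu))$ to a sequence with limit $(\log(z_i/c_i))_{i\in J}$. Its image is closed, so there is $(u,s)$ with $z_i=c_ie^{\langle\alpha_i,u\rangle+s}$ for all $i\in J$. Hence $\nabla P_J(u)=0$.

The map is not injective, so the $\alpha_i$ with $i\in J$ do not affinely span $\R^d$. By admissibility, some linear form equals $1$ on all of them. Applying it to $\sum z_i\alpha_i=0$ gives $\sum z_i=0$, that is, $P_J(u)=0$. This contradicts condition 3.
\end{proof}

In particular $P$ has finitely many critical points. Let $s<t$ be non-zero regular values of the same sign. Since $S\ge|P|$, the norm of $\nabla P$ has a positive lower bound on $P^{-1}([s,t])$ outside a compact set. This gives the Palais--Smale condition, so Morse theory applies \cite{Pa}: up to homotopy, $\{P<t\}$ is obtained from $\{P<s\}$ by attaching a $j$-cell for each critical point of index $j$ with value between $s$ and $t$.

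\begin{cor}\label{cor:Morse}
Let $P$ be admissible and let $t$ be a regular value.
\begin{enumerate}
\item If $t>0$, then $\dim H_j(\R^d,\{P<t\})$ is at most the number of critical points of index $j$ with $P>t$.
\item If $t<0$, then $\beta(\{P<t\})$ is at most $\beta(U(P))$ plus the number of critical points with $t<P<0$.
\end{enumerate}
\end{cor}

\begin{proof}
Homology commutes with increasing unions of open sets. Apply the above to the pair $(\{P<T\},\{P<t\})$, with $T\to+\infty$ in the first case and $T\to0^-$ in the second. In the second case, conclude with the exact sequence of the triple $(\R^d,U(P),\{P<t\})$.
\end{proof}

\subsection{Moving one exponent}\label{ss:move}

Let $k\ge1$ and $N=d+k$. Choose $a_0\in\A$ such that $\A'=\A\setminus\{a_0\}=\{a_1,\dots,a_N\}$ still has dimension $d$, and translate so that $a_0=0$. Fix a point $v\in\conv(\A')$ that lies on no affine hyperplane spanned by points of $\A'$. Each of these hyperplanes contains $\eta v$ for at most one real number $\eta$. So for all small $\eta>0$, both families $(a_i-\eta v)_{i\ge1}$ and $(a_i+\eta v)_{i\ge1}$ are admissible.

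\begin{prop}\label{prop:move}
Let $f=c_0+\sum_{i=1}^Nc_ix^{a_i}$ have support $\A$, let $\sigma=-\sign(c_0)$, and let $K\subset U(f)$ be compact. For every small enough $\eta>0$, there are an admissible polynomial
\[
P=\sum_{i=1}^N\tilde c_i\,x^{a_i-\sigma\eta v},\qquad \sign(\tilde c_i)=\sign(c_i),
\]
and a regular value $t$ of $P$, of sign $\sigma$, such that $K\subset\{P<t\}\subset U(f)$.
\end{prop}

\begin{proof}
For $0<\eta<1$ and $y>0$, concavity gives $y^\eta\le1+\eta y$ and convexity gives $y^{-\eta}\ge1-\eta y$. Since $v\in\conv(\A')$, we also have $x^v\le\sum_{i\ge1}x^{a_i}$. Whatever the sign of $c_0$, it follows that
\[
c_0\,x^{\sigma\eta v}\ \ge\ c_0-\eta|c_0|\sum_{i=1}^Nx^{a_i}.
\]
Choose $\tilde c_i$ between $c_i+\eta|c_0|$ and $c_i+2\eta|c_0|$ so that $P$ is admissible. For small $\eta$ the signs are unchanged. The polynomial
\[
\tilde f=c_0x^{\sigma\eta v}+\sum_{i=1}^N\tilde c_ix^{a_i}=x^{\sigma\eta v}(P+c_0)
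\]
satisfies $\tilde f\ge f$ on the whole orthant, and it tends to $f$ uniformly on $K$ as $\eta\to0$. Hence $K\subset\{P<-c_0\}\subset U(f)$ for small $\eta$. Take for $t$ a regular value slightly smaller than $-c_0$.
\end{proof}

\section{Bounds for critical systems}\label{sec:crit}

\subsection{Gale systems with one right-hand side per chamber}

Let $q\ge1$, $m\ge0$ and $N=q+m$. Consider affine functions $p_1,\dots,p_N$ on $\R^m$, a real $N\times m$ matrix $(\lambda_{ij})$, and an arbitrary map $\kappa:\{\pm1\}^N\to\R^m$. On the set where no $p_i$ vanishes, put
\[
\psi_j(y)=\sum_{i=1}^N\lambda_{ij}\log|p_i(y)|-\kappa_j\bigl(\sign p_1(y),\dots,\sign p_N(y)\bigr).
\]
A \emph{chamber} is a set on which the $p_i$ have prescribed signs.

\begin{prop}\label{prop:Rolle}
The system $\psi_1=\dots=\psi_m=0$ has at most $\Gamma_2(q,m)$ non-degenerate solutions, and at most $\Gamma_1(q,m)$ in any one chamber.
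\end{prop}

The proof is the Khovanski\u{\i}--Rolle argument of \cite{BS07,BBS}. We give it in full because we need $\kappa$ to depend on the chamber, and because our count of ends is slightly finer.

\begin{proof}
For $0\le r\le m$, consider the systems
\begin{equation}\label{eq:Sr}
\psi_1=\dots=\psi_r=F_1=\dots=F_{m-r}=0,
\end{equation}
where $F_i$ is a real polynomial of degree at most $2^{i-1}q$. Let $s_r$ be the supremum of the number of non-degenerate solutions over all choices of $p,\lambda,\kappa,F$. Put $D_r=2^{\binom{m-r}2}q^{m-r}$. B\'ezout's theorem gives $s_0\le D_0$. The first statement will follow once we show that, for $r\ge1$,
\begin{equation}\label{eq:step}
s_r\le s_{r-1}+\frac{2^r}{r+1}\binom{N+1}{r}D_r .
\end{equation}

\emph{Step 1: genericity.} Let $H_1,\dots,H_N\subset\mathbb{CP}^m$ be the hyperplanes defined by the $p_i$, and let $H_0=\{p_0=0\}$ be the hyperplane at infinity. With $\lambda_{0j}=-\sum_{i\ge1}\lambda_{ij}$, we have $\psi_j=\sum_{i=0}^N\lambda_{ij}\log|p_i|-\kappa_j$ in homogeneous coordinates. Put $\mu_i=(\lambda_{i1},\dots,\lambda_{i,r-1})\in\R^{r-1}$.

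Fix a finite set $Z$ of non-degenerate solutions of \eqref{eq:Sr}. They persist under small changes of the data. By the theorems of Bertini and Sard, we may therefore assume the following.
\begin{itemize}
\item[(a)] The $H_i$ are in general position, and any $r-1$ of the vectors $\mu_0,\dots,\mu_N$ are linearly independent.
\item[(b)] The $F_i$ define a smooth complete intersection $X\subset\mathbb{CP}^m$ of dimension $r$, transverse to every intersection of the $H_i$.
\item[(c)] The equations $\psi_1=\dots=\psi_{r-1}=0$ cut out transversally a curve $C$ in $X(\R)\setminus\bigcup_iH_i$.
\end{itemize}
Let $\omega$ be the number of non-compact components of $C$.

\emph{Step 2: $|Z|\le s_{r-1}+\omega$.} The form $d\psi_1\wedge\dots\wedge d\psi_r$ does not involve $\kappa$. It is a linear combination of the forms $\bigwedge_{i\in I}dp_i/p_i$, with $I\subset\{1,\dots,N\}$ and $|I|=r$. Hence
\[
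G=p_1\cdots p_N\,\det\frac{\partial(\psi_1,\dots,\psi_r,F_1,\dots,F_{m-r})}{\partial(y_1,\dots,y_m)}
\]
is given by the same polynomial in all chambers. Its degree is at most
\[
N-r+\sum_{i=1}^{m-r}(2^{i-1}q-1)=2^{m-r}q.
\]
On each component of $C$, the function $G$ is the derivative of $\psi_r$ along $C$ times a nowhere vanishing continuous function.

On an arc between consecutive points of $Z$, the function $\psi_r$ vanishes at both ends but not identically, so $G$ takes both signs. There are at least $|Z|-\omega$ disjoint open arcs of this kind. If $\delta$ is a small regular value of $G|_C$, then $F_{m-r+1}=G-\delta$ has a simple zero on each of them. These zeros are non-degenerate solutions of a system \eqref{eq:Sr} with $r-1$ in place of $r$.

\emph{Step 3: the limits of the ends.} The limit set in $\mathbb{RP}^m$ of an end of $C$ is a non-empty connected subset of $X(\R)\cap\bigcup_iH_i$. Let $y^*$ belong to it and let $I=\{i\mid y^*\in H_i\}$. By (b), $|I|\le r$. Work in an affine chart containing $y^*$. As a point of $C$ tends to $y^*$, the vector $\sum_{i\in I}\mu_i\log|p_i|$ stays bounded while each logarithm in it tends to $-\infty$. So the $\mu_i$ with $i\in I$ satisfy a non-trivial linear relation with non-negative coefficients. By (a), $|I|=r$ and all these coefficients are positive. Call such a set $I$ \emph{positive}.

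For each positive $I$, the set $X\cap\bigcap_{i\in I}H_i$ has at most $D_r$ points. Thus every end converges to one of these finitely many points.

The linear relations among any $r+1$ of the $\mu_i$ form a plane, in which the non-negative relations form a cone with at most two extreme rays. So each set of $r+1$ indices contains at most two positive sets. By double counting, there are at most $\frac{2}{r+1}\binom{N+1}{r}$ positive sets.

\emph{Step 4: the number of ends at one point.} The $p_i$ with $i\in I$ are local coordinates on $X(\R)$ at $y^*$. Fix one of the $2^r$ local orthants. On it $\kappa$ is constant. In the coordinates $w_i=\log|p_i|\in(-\infty,-R)$, the equations of $C$ read
\[
\sum_{i\in I}w_i\mu_i+h(w)=0,
\]
where $dh\to0$ uniformly as $R\to\infty$. Fix $i_0\in I$ and take $R$ large. For each value of $w_{i_0}$, the left side is an injective function of the other coordinates, because it is a $C^1$-small perturbation of an invertible affine map on a convex set. So $w_{i_0}$ is injective on this part of $C$. Along an end converging to $y^*$, it takes all sufficiently negative values. Hence the orthant contains at most one such end.

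A non-compact component has two ends, so $\omega\le\frac{2^r}{r+1}\binom{N+1}{r}D_r$. This proves \eqref{eq:step}.

For the second statement, run the same argument inside one chamber. The arcs of Step 2 stay in that chamber, and only one of the $2^r$ local orthants of Step 4 can belong to it. The factor $2^r$ therefore disappears.
\end{proof}

\subsection{Gale duality for critical points}

\begin{prop}\label{prop:crit}
Let $k\ge1$, $N=d+k$, and let $\alpha_1,\dots,\alpha_N\in\R^d$ be admissible. For each $\epsilon\in\{\pm1\}^N$, let $P^\epsilon$ be an admissible polynomial with these exponents and with signs $\epsilon$.
\begin{enumerate}
\item Altogether, the $P^\epsilon$ have at most $\Gamma_2(d+1,k-1)$ critical points with positive value. The same holds for negative values.
\item Each $P^\epsilon$ has at most $\Gamma_1(d,k-1)$ critical points.
\end{enumerate}
\end{prop}

\begin{proof}
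Let $L=\{z\in\R^N\mid\sum z_i\alpha_i=0\}$ and $L_0=\{z\in L\mid\sum z_i=0\}$. Their dimensions are $k$ and $m=k-1$, and $L_0^\perp$ consists of the vectors $(\langle\alpha_i,w\rangle+s)_i$ with $w\in\R^d$ and $s\in\R$. Let the columns of $(\lambda_{ij})$ be a basis of $L_0$.

Put $\ell(z)=\sum z_i$, and identify $\Lambda=\{z\in L\mid\ell(z)=1\}$ with $\R^m$. Let $u$ be a critical point of $P=P^\epsilon=\sum c_i^\epsilon x^{\alpha_i}$ with $P(u)>0$. Then $z_i=c_i^\epsilon e^{\langle\alpha_i,u\rangle}/P(u)$ defines a point $z\in\Lambda$ with signs $\epsilon$, and
\begin{equation}\label{eq:Gale}
\sum_i\lambda_{ij}\log|z_i|=\sum_i\lambda_{ij}\log|c_i^\epsilon|,\qquad j=1,\dots,m.
\end{equation}
The point $z$ determines $\epsilon$. It then determines $u$, since the $\alpha_i$ affinely span $\R^d$.

This solution of \eqref{eq:Gale} is non-degenerate. Indeed, let $\dot z$ be tangent to $\Lambda$ and in the kernel of the differential. Then $\dot z_i=z_i(\langle\alpha_i,w\rangle+s)$ for some $(w,s)$, and
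\[
0=\sum_i\dot z_i\alpha_i=\frac{1}{P(u)}\Hess P(u)\,w .
\]
So $w=0$, and then $s=\ell(\dot z)=0$. Proposition \ref{prop:Rolle}, with $p_i=z_i$ and $q=d+1$, gives the bound for positive values. For negative values, replace each $P^\epsilon$ by $-P^\epsilon$.

For the second statement, normalize by $\ell(z)=z_N$ instead. If $z_N$ vanishes on $L$, there is no critical point. Otherwise the same argument sends all critical points of $P^\epsilon$ injectively to non-degenerate solutions of \eqref{eq:Gale} in one chamber. Now $\log|z_N|=0$, so Proposition \ref{prop:Rolle} applies with $q=d$.
\end{proof}

\section{Bounds for the topology of hypersurfaces}\label{sec:upper}

\subsection{General case}

\begin{theo}\label{thm:main}
Let $\A\subset\R^n$ have dimension $d\ge2$ and codimension $k\ge1$. For each sign distribution $\varepsilon$, let $f_\varepsilon$ be any polynomial with support $\A$ and signs $\varepsilon$. Then
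\[
\sum_\varepsilon\bigl|b^c_*(V_{>0}(f_\varepsilon))-1\bigr|\le\B(\A)\le1+2\sum_{m=0}^{k-1}\Gamma_2(d+1,m)\le M(d,k).
\]
\end{theo}

\begin{proof}
Lemma \ref{lem:duality} gives $|b_*^c(V_{>0}(f))-1|\le\beta(U(f))+\beta(U(-f))$. A sign distribution is a pair $\{W,\A\setminus W\}$, so the first inequality follows.

For the second, take $a_0$, $\A'$ and $v$ as in Section \ref{ss:move}. Since $\B=1$ in codimension $0$, it suffices to prove that
\begin{equation}\label{eq:rec}
\B(\A)\le\B(\A')+2\,\Gamma_2(d+1,k-1).
\end{equation}
For each $W\subset\A$, choose a polynomial $f_W$ whose negative coefficients are indexed by $W$, and an integer $r_W\le\beta(U(f_W))$. Apply Lemma \ref{lem:compact} and then Proposition \ref{prop:move}, with the same small $\eta$ for all $W$. We obtain admissible polynomials $P^W$ and regular values $t_W$ such that
\[
r_W\le\beta(\{P^W<t_W\}).
\]

If $a_0\in W$, then $t_W>0$ and $P^W$ has exponents $a_i-\eta v$. By Corollary \ref{cor:Morse}, $r_W$ is at most the number of critical points of $P^W$ with positive value. Each sign vector occurs exactly once among these $P^W$. So Proposition \ref{prop:crit} gives
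\[
\sum_{W\ni a_0}r_W\le\Gamma_2(d+1,k-1).
\]

If $a_0\notin W$, then $t_W<0$ and $P^W$ has exponents $a_i+\eta v$. It is a monomial times a polynomial with support $\A'$, so $\beta(U(P^W))\le\beta(\A',W)$. By Corollary \ref{cor:Morse}, $r_W$ is at most $\beta(\A',W)$ plus the number of critical points of $P^W$ with negative value. Hence
\[
\sum_{W\not\ni a_0}r_W\le\B(\A')+\Gamma_2(d+1,k-1).
\]
Adding the two estimates and taking suprema proves \eqref{eq:rec}.

It remains to prove the last inequality. Put $q=d+1\ge3$, $T_m=2^{\binom m2}q^m$ and $\varphi_j=(q+j+2)/(2^jq)$. Then
\[
\frac{\Gamma_2(q,m)}{T_m}=\sum_{r=0}^m\frac{2^r}{(r+1)!}\,\varphi_{m-1}\varphi_{m-2}\cdots\varphi_{m-r}.
\]
We have $\varphi_0\le\frac53$, $\varphi_1\le1$, and $\varphi_j\le\frac7{12}$ for $j\ge2$. For $m=0,1,2$ the sum is therefore at most $1,\frac83,\frac{28}9$ respectively. For $m\ge3$ every product is at most $1$, so the sum is at most $(e^2-1)/2$. In all cases $\Gamma_2(q,m)\le\frac{16}5T_m$.

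Let $E_k=1+2\sum_{m<k}\Gamma_2(q,m)$. We have $E_1=3\le8T_0$ and $E_2=4q+7\le8T_1$. For $k\ge3$ we have $T_{k-2}\le T_{k-1}/6$. By induction,
\[
E_k\le\Bigl(\frac86+\frac{32}5\Bigr)T_{k-1}<8T_{k-1}=M(d,k).\qedhere
\]
\end{proof}

\subsection{The real torus and the affine space}

Let $\A\subset\Z^n$. For $\theta\in\{\pm1\}^n$, let $V_\theta$ be the zero set of $f$ in the open orthant containing $\theta$. It is homeomorphic to the positive zero set of $\sum\theta^ac_ax^a$. Thus $\{\pm1\}^n$ acts on the sign distributions. The action is free when the differences of the elements of $\A$ generate a subgroup of odd index, because a character $\Z^n\to\{\pm1\}$ that is trivial on such a subgroup is trivial.

\begin{cor}\label{cor:torus}
Let $n\ge2$ and $k\ge1$. Suppose that $f$ has $n+k+1$ exponents in $\Z^n$, whose differences generate a subgroup of odd index. Then its zero set $V^*$ in $(\R\setminus\{0\})^n$ satisfies
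\[
2^n-M(n,k)\le b_0(V^*)\le b^c_*(V^*)\le2^n+M(n,k).
\]
\end{cor}

\begin{proof}
The $2^n$ orthants give distinct sign distributions. By Lemma \ref{lem:duality} and Theorem \ref{thm:main},
\begin{equation}\label{eq:orth}
\sum_\theta|b_0(V_\theta)-1|\le\sum_\theta|b^c_*(V_\theta)-1|\le M(n,k).
\end{equation}
The result follows, since $V^*$ is the disjoint union of the $V_\theta$.
\end{proof}

\begin{cor}\label{cor:affine}
Let $n\ge2$ and $k\ge1$. Suppose that $f\in\R[x_1,\dots,x_n]$ has $n+k+1$ monomials, among them $1$ and an odd power of each variable. If its zero set $V\subset\R^n$ is smooth, then
\[
b_0(V)\le M(n,k)+2^kn+1.
\]
\end{cor}

\begin{proof}
Regard the orthants as the vertices of the $n$-cube. Keep the edge between two adjacent orthants $\theta,\theta'$ if $f$ takes both signs on their common open facet. In that case some point of the facet is a limit of points of the facet with $f>0$ and of points with $f<0$. Every small ball around it meets both $V_\theta$ and $V_{\theta'}$. So these two sets meet a common component of $V$.

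The restriction of $f$ to $\{x_i=0\}$ has at most $n+k$ exponents, of which at least $n$ are vertices of its Newton polytope. On a facet where it does not take both signs, all vertices carry the same sign. This leaves at most $2^k$ sign distributions, and hence at most $2^k$ facets, by freeness of the action. So at most $2^kn$ edges are removed, and the remaining graph has at most $2^kn+1$ components.

Every component of $V$ meets some $V_\theta$, because $V$ is a smooth hypersurface and $f$ vanishes identically on no coordinate hyperplane. For each $\theta$, merge all components of $V$ that meet $V_\theta$ into one class. By \eqref{eq:orth}, this lowers the number of classes by at most $M(n,k)$ in total. By the previous paragraphs, at most $2^kn+1$ classes remain.
\end{proof}

Some parity condition is needed in both corollaries. If all exponents are even, the same set is repeated in all $2^n$ orthants.

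\subsection{A single orthant}

\begin{theo}\label{thm:one}
Let the support of $f$ have dimension $d\ge2$ and codimension $k\ge1$. Then $b_0(U(f))\le2+\frac35\Gamma_1(d,k-1)$. If $V_{>0}(f)$ is smooth, then
\[
b_0(V_{>0}(f))\le3+\tfrac65\,\Gamma_1(d,k-1),
\]
and if moreover $d\ge k+2$, then $b_0(V_{>0}(f))\le2+\frac35\Gamma_1(d,k-1)$.
\end{theo}

\begin{proof}
Let $\nu_k$ be the maximum of $b_0(U(f))$ in dimension $d$ and codimension $k$. It is finite by Theorem \ref{thm:main}, and $\nu_0=1$. We claim that
\begin{equation}\label{eq:nu}
2\nu_k\le\Gamma_1(d,k-1)+\nu_{k-1}+2.
\end{equation}

We may assume that $b=b_0(U(f))\ge2$. Let $a_0$ be an exponent with negative coefficient. By Remark \ref{rem:pyramid}, $\A\setminus\{a_0\}$ has dimension $d$. Apply Proposition \ref{prop:move} with a set $K$ that meets every component of $U(f)$. We get $P$ and $t>0$ such that $\{P<t\}$ has at least $b$ components. Let $n_+$ and $n_-$ be the numbers of critical points of $P$ with value above and below $t$. Corollary \ref{cor:Morse}, with $j=1$, gives $b\le n_++1$.

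Let $S$ be as in Lemma \ref{lem:PS}. The set $\{S<t\}$ is convex and contained in $\{P<t\}$. So at most $\nu_{k-1}+1$ components of $\{P<t\}$ meet $U(P)\cup\{S<t\}$. On any other component $Z$ we have $0\le P<t\le S$. If $Z$ contained no critical point, Lemma \ref{lem:PS} would give a positive lower bound for $\|\nabla P\|$ on $\overline Z$. The flow of $-\nabla P/\|\nabla P\|^2$ would then exist in $Z$ for all positive times and make $P$ negative, which is impossible. Hence $b\le n_-+\nu_{k-1}+1$. Since $n_++n_-\le\Gamma_1(d,k-1)$ by Proposition \ref{prop:crit}, this proves \eqref{eq:nu}.

Next, $\Gamma_1(d,m)\ge3\,\Gamma_1(d,m-1)$ for $m\ge1$. Indeed, passing from $m-1$ to $m$ multiplies each term with $r\le m-2$ by at least $2d$. The last two terms of $\Gamma_1(d,m)$ are at least $d$ times and once the last term of $\Gamma_1(d,m-1)$, respectively. Now \eqref{eq:nu} gives $\nu_1\le2$ and, by induction,
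\[
\nu_k-2\le\Bigl(\frac12+\frac12\cdot\frac35\cdot\frac13\Bigr)\Gamma_1(d,k-1)=\frac35\,\Gamma_1(d,k-1).
\]
Together with Lemma \ref{lem:duality}, this proves the first two bounds.

For the third, note that if $b\ge2$, then $P$ has a critical point $u$ of index $1$ with $P(u)>0$. Let $z_1,\dots,z_N$ be the values of the terms of $P$ at $u$, and let $W$ index the negative coefficients of $f$. The quadratic form $\sum z_i\xi_i^2$ on $\R^N$ has index $|W|-1$. The vectors $\xi_i=\langle\alpha_i,w\rangle+s$ form a subspace of codimension $k-1$. On this subspace the form equals $\langle\Hess P(u)w,w\rangle+P(u)s^2$, which has index $1$. Hence $|W|\le k+1$.

If $U(f)$ and $U(-f)$ both have at least two components, it follows that $d+k+1\le2k+2$. So for $d\ge k+2$ one of them has at most one component, and Lemma \ref{lem:duality} gives $b_0(V_{>0}(f))\le\nu_k$.
\end{proof}

\begin{rem}
In \eqref{eq:nu}, the number $\Gamma_1(d,k-1)$ can be replaced by any bound for the number of non-degenerate positive solutions of $d$ equations in $d$ variables with $d+k$ monomials, for instance by those of Wang and Wang \cite{WW}.
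\end{rem}

\section{Lower bounds}\label{sec:lower}

\subsection{Supports in general position}

We say that $\A\subset\R^d$ is in \emph{general position} if any $d+1$ of its points are affinely independent.

\begin{prop}\label{prop:lower1}
Let $\A$ be in general position, of codimension $k\ge1$. For at least $1+\sum_{j=0}^{k-1}\binom{d+k}{j}$ sign distributions, there is a polynomial $f$ with these signs such that $V_{>0}(f)$ is smooth and $b_*(V_{>0}(f))\ne1$.
\end{prop}

\begin{proof}
The constant distribution gives the empty set. The affine relations $z=(z_0,\dots,z_N)$ of $\A$ form a space of dimension $k$, in which the $d+k+1$ hyperplanes $z_i=0$ are in general position. They cut it into $2\sum_{j<k}\binom{d+k}{j}$ open cones. Opposite cones give the same non-constant sign distribution. Fix one cone, and translate so that $a_0=0$.

For $z$ in the cone, $P=\sum_{i\ge1}z_ix^{a_i}$ has a critical point at $u=0$, with value $-z_0$ and Hessian $\sum z_ia_ia_i^T$. The determinant of this Hessian is not identically zero on the space of relations. To see this, take the relation supported on $a_0,\dots,a_{d+1}$. If $w$ is in the kernel of the Hessian, then $(z_i\langle a_i,w\rangle)_{1\le i\le d+1}$ is a linear relation among $a_1,\dots,a_{d+1}$, hence proportional to $(z_i)$. So $\langle\cdot,w\rangle$ is constant on an affine basis, and $w=0$.

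We may therefore choose $z$ in the cone so that the critical point is non-degenerate. The exponents of $P$ are admissible. After a small change of coefficients, $P$ is admissible and has a critical value $t$ with the sign of $-z_0$. For small $\delta>0$, the pair $(\{P<t+\delta\},\{P<t-\delta\})$ has non-zero homology. So $\beta(U(f))\ge1$ for one of the two polynomials $f=P-t\pm\delta$.

Its zero set is smooth. Either it is empty, or $U(f)$ and $U(-f)$ are both non-empty and Lemma \ref{lem:duality} gives $b_*(V_{>0}(f))\ge2$.
\end{proof}

The non-constant distributions in this proof are exactly those that allow a singular positive zero. Dividing \eqref{eq:main} by their number shows that the largest value of $|b_*^c-1|$, averaged over them, is at most $8\,(k-1)!\,2^{\binom{k-1}2}$. This average does not grow with $d$.

\subsection{One polynomial in the real torus}

We use Viro's patchworking theorem in the following form (see \cite[Chapter 11, \S5]{GKZ}). Let $\tau$ be a triangulation of $Q=\conv(\A)$ with vertex set $\A$, induced by heights $(h_a)$. Give signs $\epsilon_a$ to the vertices. For small $t>0$, the positive zero set of $\sum\epsilon_at^{h_a}x^a$ is smooth, and a homeomorphism from $\R^n_{>0}$ to the interior of $Q$ sends it onto the piecewise linear hypersurface that separates the vertices of opposite signs.

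The complement of this hypersurface is homotopy equivalent to $\tau_W\sqcup\tau_{\A\setminus W}$, where $W$ is the set of negative vertices and $\tau_W$ is the subcomplex induced on $W$. By Lemma \ref{lem:duality}, the zero set therefore has total Betti number
\begin{equation}\label{eq:Viro}
b_*(\tau_W)+b_*(\tau_{\A\setminus W})-1.
\end{equation}

\begin{prop}\label{prop:lower2}
For all $n\ge2$ and $k\ge1$, there is a polynomial satisfying the hypotheses of Corollary \ref{cor:torus} for which $V^*$ is smooth and
\[
b_*(V^*)\ge2^n+2^{-k}\left(\binom{\lceil n/2\rceil+k}{k-1}-1\right).
\]
\end{prop}

\begin{proof}
We use a classical triangulation of the cyclic polytope. For $0\le i\le n+k$, put $a_i=\bigl(\binom i1,\dots,\binom in\bigr)$ and $h_i=i^{n+1}$. We have $a_0=0$, and $a_1,\dots,a_n$ is a basis of $\Z^n$. The affine functions on $\A$ are the polynomials in $i$ of degree at most $n$. So the cells of the induced subdivision $\tau$ are the zero sets in $\{0,\dots,n+k\}$ of the monic polynomials of degree $n+1$ that are non-negative on this set. Each cell has at most $n+1$ points, and these are affinely independent. Hence $\tau$ is a triangulation.

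Put $r=\lceil n/2\rceil$. Every set $I$ of $r$ indices is a simplex of $\tau$: take $\prod_{i\in I}(y-i)^2$, multiplied by $y+1$ if $n$ is even.

Let $W$ consist of $r+1$ indices, no two of them consecutive, with $0\notin W$ if $n$ is even. There are $\binom{r+k}{k-1}$ such sets. We can choose indices $y_0<\dots<y_{n+1}$ with $W=\{y_{n+1},y_{n-1},\dots\}$. Every monic polynomial $\phi$ of degree $n+1$ satisfies
\[
1=\sum_{j=0}^{n+1}\frac{\phi(y_j)}{\prod_{l\ne j}(y_j-y_l)},
\]
and the denominator is negative whenever $y_j\notin W$. So $\phi$ cannot vanish on $W$ and be non-negative at all indices. Thus $W$ is not a simplex of $\tau$, and $\tau_W$ is the boundary of an $r$-simplex. In particular $b_*(\tau_W)=2$.

Every non-empty induced subcomplex has $b_*\ge1$. By \eqref{eq:Viro}, for small $t$ the sum of $b_*(V_{>0})-1$ over all $2^{n+k}$ sign distributions is at least $\binom{r+k}{k-1}-1$. These distributions form $2^k$ free orbits of $\{\pm1\}^n$. The sum over one orbit is $b_*(V^*)-2^n$, for a polynomial $\sum\epsilon_it^{h_i}x^{a_i}$ with signs in that orbit. An orbit with the largest sum gives the result.
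\end{proof}

\end{document}
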